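\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}[1]{\underline{\mathbf{#1}}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large Subtracting a best rank-1 approximation increases\\[1mm]
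the rank of a generic low-rank tensor}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Stegeman and Comon found that a generic real $2\times2\times2$ tensor of rank 2 acquires rank 3 when its best rank-1 approximation is subtracted. We determine all orders, sizes and ranks for which such an increase occurs almost surely. For real $n_1\times\cdots\times n_d$ tensors of rank $r\ge2$, with $d\ge3$ and $2\le n_1\le\cdots\le n_d$, it occurs in exactly two situations. Either $r$ is smaller than both the generic complex rank and the number $n_1\cdots n_{d-1}-\sum_{k<d}(n_k-1)$, or $d=3$, $n_1=2$ and $r=n_2$. For symmetric tensors it occurs exactly when $r$ is below the generic symmetric rank, or when $r=2$ and the size is $2\times2\times2$. We find the complex rank of the residual in all remaining cases. We also show that in a wide range the border rank increases as well, and we disprove a conjectured eigenvalue count for tensors with two square slabs.
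\end{abstract}

\section{Introduction}

A real tensor of order $d$ is an element of $\cV=\R^{n_1}\otimes\cdots\otimes\R^{n_d}$, which we identify with an array of size $n_1\times\cdots\times n_d$. In this paper $d\ge3$ and $2\le n_1\le\cdots\le n_d$. We write $\T X$ for a tensor, $\bb S$ for a matrix and $\bb a$ for a vector, and $\bb e_i$ denotes the $i$th standard basis vector. A tuple of matrices $S=(\bb S_1,\ldots,\bb S_d)$ acts linearly on tensors by the multilinear transformation
\[
S\cdot(\bb a_1\otimes\cdots\otimes\bb a_d)=\bb S_1\bb a_1\otimes\cdots\otimes\bb S_d\bb a_d\,.
\]
The tuples of nonsingular real matrices form a group $\cG$.

The rank of $\T X$ is the least $r$ that allows a decomposition
\begin{equation}\label{eq-dec}
\T X=\sum_{j=1}^r\bb a_{j1}\otimes\cdots\otimes\bb a_{jd}
\end{equation}
with real vectors. Allowing complex vectors gives the complex rank. Almost all tensors of a given size have the same complex rank $g$, the {\em generic rank}. A real rank that occurs on a set of positive measure is called {\em typical}. The smallest typical rank is $g$, and there may be others.

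The rank of a nonzero matrix drops by one when a best rank-1 approximation is subtracted. It is tempting to use this deflation step for tensors, because a best rank-1 approximation always exists while best approximations of higher rank need not \cite{DSL}. Numerically the method was seen to fail \cite{KR}, and Stegeman and Comon \cite{SC} proved that it can go in the wrong direction. For a generic $2\times2\times2$ tensor, symmetric or not, the residual has rank 3, even if the tensor had rank 2. Their proof rests on the list of orbits of $2\times2\times2$ tensors and on symbolic computation of the stationary points.

Kong and Jiang \cite{KJ} studied $p\times p\times2$ tensors and solved a conjecture about them from the conference version of \cite{SC}. We claim no novelty for the rank of the residual in that size. For any size, the residual lies in the dual variety of the rank-1 tensors \cite[section 5]{DHOST}, but this does not determine its rank. The exceptional tensors that can be decomposed by deflation are the subject of \cite{VNVM} \cite{HT} \cite{RHST}. The closest recent work on an increase of rank is by Oneto, Santarsiero and Teixeira Turatti \cite{OST}, and concerns binary forms, i.e.\ symmetric $2\times\cdots\times2$ tensors. They show that every eigenvector of a generic binary form of subgeneric rank, or of a generic binary form of odd degree, is a direction in which the complex symmetric rank can be raised.

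Here we settle the question for all orders, sizes and ranks. Put
\begin{equation}\label{eq-not}
m_k=n_k-1,\qquad m=\sum_{k\le d}m_k,\qquad m'=\sum_{k<d}m_k,\qquad N=\prod_{k<d}n_k,\qquad \beta=N-m'.
\end{equation}
Our main result, Theorem~\ref{t-1}, says that subtracting a best rank-1 approximation raises the rank of almost every tensor of rank $r\ge2$ if and only if
\begin{equation}\label{eq-cond}
r<\min(g,\beta)\qquad\mbox{or}\qquad d=3,\;\; n_1=2,\;\; r=n_2\,.
\end{equation}
Unless the last dimension is very long ($n_d>\beta$), the first condition is simply $r<g$. For instance, $10\times10\times10$ tensors have $g=36$ \cite{Lick}, and the rank increases almost surely for $r=2,\ldots,35$ and for no other $r$. The increase found in \cite{SC} is the smallest instance of the second condition. Theorem~\ref{t-2} gives the corresponding classification for symmetric tensors.

The proofs need neither the value of $g$ nor any uniqueness of (\ref{eq-dec}). We replace the optimization problem by an explicit rational map, and then compare two dimensions without computing either. For matrices this map is Wedderburn's rank reduction \cite{CFG}. For a probability table it subtracts the product of the marginals, and the coordinates we use are close to the central moments used in \cite{SZ} to study secant varieties.

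Section 2 describes the stationary points of the approximation problem and introduces the rational map. Section 3 collects known facts on generic ranks. The main theorem and its complements are in Section 4, and symmetric tensors are treated in Section 5. Section 6 is a discussion. The two theorems are proved in full in Appendices A and B.

\section{Best rank-1 approximation}

A best rank-1 approximation of $\T X\neq\T 0$ minimizes the Frobenius norm $\|\T X-\T Y\|$ over the tensors $\T Y=\lambda\,\bb y_1\otimes\cdots\otimes\bb y_d$ with unit vectors $\bb y_k$. It is obtained by maximizing the absolute value of $\lambda=\langle\T X,\bb y_1\otimes\cdots\otimes\bb y_d\rangle$. At a minimizer, $\T X-\T Y$ is orthogonal to the tangent space
\[
\cT(\T Y)=\sum_{k=1}^d\bb y_1\otimes\cdots\otimes\bb y_{k-1}\otimes\R^{n_k}\otimes\bb y_{k+1}\otimes\cdots\otimes\bb y_d\,.
\]
Any nonzero rank-1 tensor $\T Y$ with this orthogonality property is called {\em critical} for $\T X$. Best and critical approximations are preserved by orthogonal multilinear transformations.

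Let $\T E=\bb e_1\otimes\cdots\otimes\bb e_1$ and $\cT=\cT(\T E)$. The space $\cT$ has dimension $m+1$ and corresponds to the entries with at most one index different from 1. Let $\pi$ be the coordinate projection onto $\cT$, and let $\cK$ be its kernel. We call $\xi=X_{1\cdots1}$ the {\em leading entry} of $\T X$. The {\em leading fiber} $\bb x_k$ is obtained by varying the $k$th index and keeping the others equal to 1. Thus $\pi(\T X)$ consists of the $d$ leading fibers.

A rank-1 tensor with nonzero leading entry has a unique expression
\[
\lambda\,\binom{1}{\bb u_1}\otimes\cdots\otimes\binom{1}{\bb u_d},
\]
and its projection has coordinates $(\lambda,\lambda\bb u_1,\ldots,\lambda\bb u_d)$. So $\pi$ maps these rank-1 tensors isomorphically onto the elements of $\cT$ with nonzero leading entry. Let $\Phi$ be the inverse map. For $\xi\ne0$ we define
\begin{equation}\label{eq-rho}
\rho(\T X)=\T X-\Phi(\pi(\T X))=\T X-\xi^{1-d}\,\bb x_1\otimes\cdots\otimes\bb x_d\;\in\;\cK\,.
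\end{equation}
If $\T Z\in\cK$ and $\T Y$ is a rank-1 tensor with nonzero leading entry, then $\rho(\T Z+\T Y)=\T Z$. In particular, if $\lambda\T E$ is critical for $\T X$, then $\rho(\T X)=\T X-\lambda\T E$.

If every $\bb S_k$, square or not, has first row $\bb e_1^T$, then $S\cdot\T X$ has leading entry $\xi$ and leading fibers $\bb S_k\bb x_k$. Therefore
\begin{equation}\label{eq-equi}
\rho(S\cdot\T X)=S\cdot\rho(\T X)\,.
\end{equation}
Let $\cG_1$ be the subgroup of such $S$ in $\cG$. For $u=(\bb u_1,\ldots,\bb u_d)\in\R^m$ it contains the tuple $L_u$ with matrices $\left[\begin{smallmatrix}1&\bb 0\\ \bb u_k&\bb I\end{smallmatrix}\right]$. When $\xi\ne0$, a suitable $L_u$ brings $\T X$ to the form $\xi\T E+\T Z$ with $\T Z\in\cK$.

\begin{lem}\label{l-small}
If $\T Z\in\cK$ and $2d\,\|\T Z\|<|\lambda|$, then $\lambda\T E$ is the only best rank-$1$ approximation of $\lambda\T E+\T Z$.
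\end{lem}

\pf Let $\T W=\bb y_1\otimes\cdots\otimes\bb y_d$ with unit vectors $\bb y_k$ whose first entries are $c_k$, and let $c=|c_1\cdots c_d|$. The component of $\T W$ in $\cK$ has squared norm at most $\sum_{k<l}(1-c_k^2)(1-c_l^2)\le d^2(1-c^2)^2$. Hence
\[
|\langle\lambda\T E+\T Z,\T W\rangle|\le|\lambda|\,c+2d\,\|\T Z\|\,(1-c)\,.
\]
This is less than $|\lambda|$ unless $c=1$, that is, unless $\T W=\pm\T E$.\ep

We now specify what is meant by almost all tensors of rank $r$. Let $\cA_r$ be the vector space of all lists $a=(\bb a_{jk})$ of real factor vectors in (\ref{eq-dec}), and let $f_r(a)$ be the resulting tensor. The group $\cG$ acts on $\cA_r$, compatibly with $f_r$. We call $r$ {\em admissible} if the set of $a$ for which $f_r(a)$ has rank $r$ has positive Lebesgue measure. For tensors of rank $r$, the phrases {\em almost surely} and {\em with positive probability} refer to Lebesgue measure on this set.

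All real sets below are semialgebraic. Such a set has positive measure if and only if it has full dimension, or equivalently an interior point \cite{BCR}. Call a property of pairs of real tensors {\em invariant} if it is semialgebraic and is preserved when the same $S\in\cG$ is applied to both tensors. Conditions on their real or complex ranks are invariant. Although best approximations are not preserved by $\cG$, the next result shows that they can be replaced by $\rho$ when only invariant properties are at stake.

\begin{propos}\label{p-transfer}
Let $P$ be an invariant property, and write $\T X=f_r(a)$.
\begin{itemize}
\item[$(i)$] Suppose $(\T X,\rho(\T X))$ has $P$ for almost all $a\in\cA_r$. Then for almost all $a$, the pair $(\T X,\T X-\T Y)$ has $P$ for every critical $\T Y$.
\item[$(ii)$] Suppose $(\T X,\rho(\T X))$ has $P$ on a subset of $\cA_r$ of positive measure. Then on a nonempty open subset, the pair $(\T X,\T X-\T Y)$ has $P$ for every best rank-$1$ approximation $\T Y$.
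\end{itemize}
\end{propos}

\pf For $(i)$, let $\cB$ be the set of $a$ for which $\xi\ne0$ and $(\T X,\rho(\T X))$ does not have $P$. Then $\dim\cB<\dim\cA_r$, and $\cB$ is stable under $\cG_1$ by (\ref{eq-equi}). Let $\cB_0$ be the subset on which $\pi(\T X)$ is a multiple of $\T E$. The map $(u,a)\mapsto L_u\cdot a$ from $\R^m\times\cB_0$ to $\cB$ is injective, because $u$ can be read from the leading fibers of $f_r(L_u\cdot a)$. Hence $m+\dim\cB_0<\dim\cA_r$.

The tuples $y=(\bb y_1,\ldots,\bb y_d)$ of unit vectors form a set of dimension $m$. Let $Q_y$ consist of the reflections exchanging $\bb e_1$ and $\bb y_k$, with the identity used when $\bb y_k=\bb e_1$. Suppose $\T Y=\lambda\,\bb y_1\otimes\cdots\otimes\bb y_d$ is critical for $\T X=f_r(a)$ and $(\T X,\T X-\T Y)$ does not have $P$. Then $\lambda\T E$ is critical for $Q_y^{-1}\cdot\T X$, and so $a\in Q_y\cdot\cB_0$. The union of the sets $Q_y\cdot\cB_0$ has dimension at most $m+\dim\cB_0$, and is therefore a null set.

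For $(ii)$, let $\Omega$ be the interior of the set of $a$ for which $\xi\ne0$ and $(\T X,\rho(\T X))$ has $P$. It is nonempty and stable under $\cG_1$. So it contains a point $a$ with $f_r(a)=\lambda\T E+\T Z$, where $\lambda\ne0$ and $\T Z\in\cK$. Applying ${\rm diag}(1,\epsilon,\ldots,\epsilon)$ in every mode fixes $\T E$ and makes $\T Z$ arbitrarily small. By Lemma~\ref{l-small}, we may assume that $\lambda\T E$ is the only best rank-1 approximation of $f_r(a)$.

By compactness, if $a'$ is close to $a$, then every best rank-1 approximation $\T Y'$ of $\T X'=f_r(a')$ is close to $\lambda\T E$. Hence a tuple $Q$ of orthogonal matrices close to the identity takes $\T Y'$ to a multiple of $\T E$. We have $Q\cdot a'\in\Omega$ and $\rho(Q\cdot\T X')=Q\cdot(\T X'-\T Y')$. It follows that $(\T X',\T X'-\T Y')$ has $P$.\ep

\section{Generic ranks and rank criteria}

The facts in this section are known; see \cite{Land} for background. We use the notation of Section 2 over $\C$ as well. A {\em generic} point is a point of a suitable nonempty Zariski open set. In a complex coordinate space, such a set contains almost all real points.

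Let $\sigma_r$ be the closure of the set of complex tensors of rank at most $r$, and let $s_r=\dim\sigma_r$. The {\em border rank} of a tensor is the least $r$ for which it lies in $\sigma_r$. The variety $\sigma_r$ is irreducible, and its generic element has rank at most $r$. By Terracini's lemma, $s_r$ is the dimension of $\cT(\T Y_1)+\cdots+\cT(\T Y_r)$ for generic rank-1 tensors $\T Y_j$. Moreover,
\begin{equation}\label{eq-strict}
s_r<s_{r+1}\qquad\mbox{for }r<g\,,
\end{equation}
since a variety that is stable under adding rank-1 tensors is the whole space.

Thus for $r\le g$ almost every $f_r(a)$ has real and complex rank $r$. For $r\ge g$ the map $f_r$ is a submersion almost everywhere. Consequently, $r>g$ is admissible exactly when it is typical. For $r\ge g$, our probabilistic terminology agrees with that given by Lebesgue measure on the rank-$r$ tensors in $\cV$.

Fixing the last index of $\T X$ gives $n_d$ {\em slabs}, which lie in a space of dimension $N$. Over either field, the rank of $\T X$ is the least number of rank-1 tensors of order $d-1$ whose span contains all slabs. We combine this criterion with the following result, obtained by repeated use of \cite[proposition 18.10]{Harris}.

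\begin{lem}\label{l-section}
Suppose an irreducible closed cone spans a complex vector space, and let $\cL$ be a generic subspace whose codimension is smaller than the dimension of the cone. Then $\cL$ is spanned by its intersection with the cone.\ep
\end{lem}

The number $\beta$ in (\ref{eq-not}) is the familiar threshold for unbalanced sizes \cite{CGG}.

\begin{lem}\label{l-beta}
If $n_d\ge\beta$, then $g=\min(n_d,N)$. If $n_d<\beta$, then $n_d<g\le\beta$.
\end{lem}

\pf The slabs of a generic tensor span a generic subspace of $\C^N$ of dimension $\min(n_d,N)$. The cone of rank-1 tensors in $\C^N$ has dimension $m'+1$. If $n_d\ge\beta$, the subspace has codimension at most $m'$ and Lemma~\ref{l-section} applies. If $n_d<\beta$, it contains no rank-1 tensor, so $g>n_d$. Appending slabs until there are $\beta$ of them shows that $g\le\beta$.\ep

We also note that
\begin{equation}\label{eq-ineq}
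\beta\ge m'\ge n_{d-1}\,,\qquad\mbox{and}\qquad \beta=m'\iff d=3,\;n_1=2\,.
\end{equation}
Indeed, $\beta-m'=N-2m'$ equals $(m_1-1)(m_2-1)$ for $d=3$, and it increases strictly whenever a further mode is included in $N$ and $m'$. In the case of equality we have $\beta=n_2$.

Finally, for a $2\times p\times p$ tensor let $\bb X_1$ and $\bb X_2$ be the matrices obtained by fixing the first index. If $\bb X_2$ is nonsingular, then the rank over $\R$ or $\C$ is at least $p$, with equality if and only if $\bb X_1\bb X_2^{-1}$ is diagonalizable over that field \cite{JJ}.

\section{Best rank-1 subtraction for tensors of any size}

The following theorem is our main result. The case $r=1$ is omitted, since the residual is then zero.

\begin{thm}\label{t-1}
Let $r\ge2$ be admissible. Let $\T X$ be a real $n_1\times\cdots\times n_d$ tensor of rank $r$, and let $\T Y$ be a best rank-$1$ approximation of $\T X$.
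\begin{itemize}
\item[$(i)$] If $r<\min(g,\beta)$, or if $d=3$, $n_1=2$ and $r=n_2$, then almost surely $\T X-\T Y$ has real and complex rank $r+1$.
\item[$(ii)$] If $r=g=N$, then almost surely $\T X-\T Y$ has real and complex rank $r-1$.
\item[$(iii)$] For every other $r\le g$, almost surely $\T X-\T Y$ has complex rank $r$. With positive probability its real rank is $r$ as well.
\item[$(iv)$] If $r>g$, then almost surely the complex rank of $\T X-\T Y$ is the same as for $r=g$. With positive probability its real rank is at most $r$.
\end{itemize}
In particular, the rank increases almost surely if and only if $(\ref{eq-cond})$ holds. The almost sure assertions in $(i)$--$(iv)$ hold simultaneously for all critical $\T Y$.
\end{thm}

\noindent{\bf Proof sketch.} By Proposition~\ref{p-transfer} it suffices to study $\rho(\T X)$, and we may reduce to $r\ge n_d$. Let $\cD_r\subseteq\cK$ be the closure of the set of all $\rho(f_r(a))$. We show that $\dim\cD_r\ge s_{r+1}-(m+1)$. On the other hand, within an open subset of $\cK$ that meets $\cD_r$, the tensors of rank at most $r$ form a set of dimension at most $s_r-(m+1)$. When $r<g$, it follows from (\ref{eq-strict}) that a generic element of $\cD_r$ has rank $r+1$. When $r=g$, we determine the rank of a generic element of $\cK$. When $r>g$, we consider tensors just outside the closure of the set of rank at most $r-1$. The complete proof is in Appendix A.\ep

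In cases $(iii)$ and $(iv)$, the real rank depends on the size in a more delicate way. At the end of Appendix A we show that for $3\times3\times5$ tensors of rank 5, the residual ranks 5 and 6 both have positive probability. We also show that for $4\times4\times12$ tensors of the typical rank 13, the rank almost surely {\em decreases}.

The rank-3 residual in \cite{SC} is a limit of rank-2 tensors, so an arbitrarily small perturbation undoes the increase. The next result shows that this is exceptional. Its first hypothesis holds whenever the two largest dimensions are equal. The proof is also in Appendix A.

\begin{propos}\label{p-border}
Suppose $m_d\le m'$ and $2\le r<g$. If $d=3$, suppose also that $n_1\ge3$ and $r\ge3$. Then for almost all $\T X$ of rank $r$ and every critical $\T Y$, the tensor $\T X-\T Y$ has border rank $r+1$.
\end{propos}

Next we turn to $2\times p\times p$ tensors. Let $\nu(\T X)$ be the number of conjugate pairs of nonreal roots of the binary form $\det(s\bb X_1+t\bb X_2)$, assumed nonzero. This number is unchanged by $\cG$. If $\bb X_1$ is nonsingular, it counts the pairs of nonreal eigenvalues of $\bb X_2\bb X_1^{-1}$. On the basis of experiments, it is conjectured in \cite[section 8]{SC} that $\nu(\T X-\T Y)=\max(0,\nu(\T X)-1)$ for generic $\T X$. This fails for every $p\ge4$. In fact, the two counts can be prescribed independently.

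\begin{propos}\label{p-pencil}
Let $p\ge2$, and let $i,j$ be integers with $0\le2i\le p$ and $0\le2j\le p-2$. On a set of $2\times p\times p$ tensors $\T X$ of positive measure, we have $\nu(\T X)=i$ and $\nu(\T X-\T Y)=j$ for every best rank-$1$ approximation $\T Y$.
\end{propos}

\pf A tensor $\T X=\lambda\T E+\T Z$ with $\T Z\in\cK$ has
\begin{equation}\label{eq-pencil}
\bb X_1=\begin{bmatrix}\lambda&\bb 0\\ \bb 0&\bb A\end{bmatrix},\qquad
\bb X_2=\begin{bmatrix}0&\bb b^T\\ \bb c&\bb D\end{bmatrix},
\end{equation}
and therefore
\begin{equation}\label{eq-det}
\det(\bb X_1+t\bb X_2)=\lambda\det(\bb A+t\bb D)-t^2\,\bb b^T{\rm adj}(\bb A+t\bb D)\,\bb c\,.
\end{equation}
Choose monic real polynomials $F$ and $h$ of degrees $p$ and $p-2$ with simple roots, having $i$ and $j$ nonreal pairs respectively. After a small change of $F$, the polynomial $F-t^2h$ has degree exactly $p-1$. Write it as $\lambda\det(\bb A+t\bb I)$, where $-\bb A$ is a companion matrix. Put $\bb D=\bb I$ and let $\bb c$ be a cyclic vector of $\bb A$. The entries of ${\rm adj}(\bb A+t\bb I)\,\bb c$ then form a basis of the polynomials of degree at most $p-2$. So we can choose $\bb b$ with $-\bb b^T{\rm adj}(\bb A+t\bb I)\,\bb c=h$.

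Now the determinant (\ref{eq-det}) is $F$ for $\T X$, and $t^2h$ for $\rho(\T X)=\T Z$. If $\T X$ is perturbed, then $\rho(\T X)$ stays in $\cK$ and the factor $t^2$ persists. Hence $\nu(\T X)=i$ and $\nu(\rho(\T X))=j$ on an open set. Apply Proposition~\ref{p-transfer}~$(ii)$ with $r$ so large that $f_r$ is onto.\ep

\begin{exa}{\rm
Take
\[
\bb X_1=\begin{bmatrix}100&0&0&0\\0&1&0&0\\0&0&2&0\\0&0&0&3\end{bmatrix},\qquad
\bb X_2=\begin{bmatrix}0&-1&5&-5\\1&1&0&0\\1&0&1&0\\1&0&0&1\end{bmatrix}.
\]
Here $\T X=100\,\T E+\T Z$ with $\T Z\in\cK$ and $\|\T Z\|^2=71$. By Lemma~\ref{l-small}, the best rank-1 approximation is $100\,\T E$. The polynomial
\[
\det(\bb X_1+t\bb X_2)=t^2(t^2+1)+100\,(t+1)(t+2)(t+3)
\]
is negative at $-5$ and $-3/2$, and positive at $-2$, at $0$ and for $t\to-\infty$. So all its roots are real. The residual has $\det(\bb Z_1+t\bb Z_2)=t^2(t^2+1)$, and the subtraction has created a nonreal pair.}\ep
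\end{exa}

\section{Best rank-1 subtraction for symmetric tensors}

Now let $\T X$ be a symmetric tensor of order $d\ge3$ and size $n\times\cdots\times n$, with $n\ge2$. Its {\em symmetric rank} is the least $r$ for which
\begin{equation}\label{eq-symdec}
\T X=\sum_{j=1}^r\lambda_j\,\bb a_j\otimes\cdots\otimes\bb a_j\,.
\end{equation}
Let $g_s$ be the generic symmetric rank over $\C$. Its value is given by the Alexander--Hirschowitz theorem \cite{AH}, but we do not need it. Admissible ranks, probabilities and the symmetric border rank are defined as before, with (\ref{eq-symdec}) in place of (\ref{eq-dec}). A best symmetric rank-1 approximation minimizes $\|\T X-\lambda\,\bb y\otimes\cdots\otimes\bb y\|$.

\begin{thm}\label{t-2}
Let $r\ge2$ be admissible. Let $\T X$ be a real symmetric tensor of symmetric rank $r$, and let $\T Y$ be a best symmetric rank-$1$ approximation of $\T X$.
\begin{itemize}
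\item[$(i)$] If $r<g_s$ or $(d,n,r)=(3,2,2)$, then almost surely $\T X-\T Y$ has real and complex symmetric rank $r+1$. Unless $(d,r)=(3,2)$, its symmetric border rank is almost surely $r+1$ too.
\item[$(ii)$] If $r=g_s$ and $(d,n)\ne(3,2)$, then almost surely $\T X-\T Y$ has complex symmetric rank $r$. With positive probability its real symmetric rank is $r$ as well.
\item[$(iii)$] If $r>g_s$, then almost surely the complex symmetric rank of $\T X-\T Y$ is the same as for $r=g_s$. With positive probability its real symmetric rank is at most $r$.
\end{itemize}
The almost sure assertions hold simultaneously for all symmetric critical $\T Y$.
\end{thm}

\noindent{\bf Proof sketch.} We repeat the comparison of dimensions, using the same vectors and matrices in all modes. The upper bound becomes simpler. No threshold like $\beta$ appears, because $g_s>n$ unless $(d,n)=(3,2)$. The details are in Appendix B.\ep

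For generic binary forms of odd degree $d\ge5$, part $(ii)$ complements \cite{OST}. Each eigenvector is a direction in which the complex rank can be raised, but the multiple selected by the approximation problem does not raise it.

\section{Discussion}

Deflation is meant for tensors that are sums of a few rank-1 terms. Theorems~\ref{t-1} and~\ref{t-2} show that these are the tensors for which its first step almost surely makes the rank larger. In most sizes the effect stops at the generic rank. The size $2\times2\times2$, in which the effect was discovered, is untypical in two respects: the increase happens at the generic rank, and the border rank does not increase.

Proposition~\ref{p-transfer} suggests why experiments can miss behavior that has positive probability. The open sets in its part $(ii)$ are produced by transformations that may be badly conditioned, and they may carry little mass under a Gaussian distribution. This could account for the difference between Proposition~\ref{p-pencil} and the experiments reported in \cite{SC}.

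We have not determined all real ranks of the residual that have positive probability in cases $(iii)$ and $(iv)$ of Theorem~\ref{t-1}. That question is tied to the typical ranks themselves, which are not known in general. We also leave open the border rank when $m_d>m'$, and the rank after several deflation steps.

\appendix
\section*{Appendix A: Proof of Theorem~\ref{t-1} and Proposition~\ref{p-border}}
\refstepcounter{section}

By Proposition~\ref{p-transfer}, it suffices to prove all assertions with $\rho(\T X)$ in place of $\T X-\T Y$. Over either field, $\rho(f_r(a))$ has rank at most $r+1$. We work over $\C$ unless real objects are mentioned. Let $\cD_r\subseteq\cK$ be the Zariski closure of the image of $\rho\circ f_r$. It is irreducible. For $r\ge g$ it equals $\cK$, because $f_r$ is dominant and $\rho$ maps onto $\cK$. This already gives the assertion on complex rank in Theorem~\ref{t-1}~$(iv)$.

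\subsection*{Two dimension bounds}

\begin{lem}\label{l-lower}
If $r\ge n_d$, then $\dim\cD_r\ge s_{r+1}-(m+1)$.
\end{lem}

\pf Let $t_0,\ldots,t_r\in\cT$ have nonzero leading entries and sum zero, and put $\T Y_j=\Phi(t_j)$. Since $\Phi(-t_0)=-\T Y_0$, we have
\[
\T Y_0+\cdots+\T Y_r=\rho(\T Y_1+\cdots+\T Y_r)\in\cD_r\,.
\]
The derivative of $\Phi$ at $t_j$ has image $\cT(\T Y_j)$ and is a right inverse of $\pi$. So the derivative of $(t_j)\mapsto\sum_j\Phi(t_j)$, restricted to $\sum_jt_j=0$, has image $\cK\cap\sum_j\cT(\T Y_j)$. This image has codimension $m+1$ in $\sum_j\cT(\T Y_j)$. It therefore suffices to find such a tuple with
\begin{equation}\label{eq-terr}
\dim\sum_{j=0}^r\cT(\T Y_j)=s_{r+1}\,.
\end{equation}

For unconstrained $\T Y_j=\bb a_{j1}\otimes\cdots\otimes\bb a_{jd}$, Terracini's lemma gives (\ref{eq-terr}) for almost all real factor vectors. Fix a mode $k$ and consider the real map
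\[
(\bb w_k,\bb a_{1k},\ldots,\bb a_{rk})\mapsto(\bb a_{0k},\bb a_{1k},\ldots,\bb a_{rk})\,,\qquad
\bb a_{0k}=\frac1r\sum_{j=1}^r\frac{\bb a_{jk}}{\bb w_k^T\bb a_{jk}}\,,
\]
where $\bb w_k\in\R^{n_k}$ and the denominators are nonzero. The derivative of $\bb a_{0k}$ with respect to $\bb w_k$ is
\[
-\frac1r\sum_{j=1}^r\frac{\bb a_{jk}\bb a_{jk}^T}{(\bb w_k^T\bb a_{jk})^2}\,.
\]
It is negative definite when $\bb a_{1k},\ldots,\bb a_{rk}$ span $\R^{n_k}$, which is possible because $r\ge n_k$. Hence the image of the map contains an open set. We can thus choose factor vectors that satisfy (\ref{eq-terr}) and lie in this image for every $k$.

Condition (\ref{eq-terr}) is unaffected by rescaling vectors and by the action of $\cG$. Rescale so that $\bb w_k^T\bb a_{jk}=1$ for $j\ge1$, and apply in mode $k$ a nonsingular matrix with first row $\bb w_k^T$. Now all factor vectors have first entry 1, and $\bb a_{0k}$ is the mean of $\bb a_{1k},\ldots,\bb a_{rk}$. After multiplying $\T Y_0$ by $-r$ we have $\sum_j\pi(\T Y_j)=0$, as required.\ep

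For $\T Z\in\cK$ and $k\ne l$, let $\bb Z^{kl}$ be the $m_k\times m_l$ matrix of entries whose $k$th and $l$th indices exceed 1 and whose other indices equal 1. Let $\bb C(\T Z)$ be the symmetric $m\times m$ matrix with off-diagonal blocks $\bb Z^{kl}$ and zero diagonal blocks. Let $\cK^\circ$ be the Zariski open subset of $\cK$ on which every $\bb Z^{kl}$ has full rank.

\begin{lem}\label{l-blocks}
Let $r\ge n_d$ and let $\T Z$ be generic in $\cD_r$. Then $\T Z\in\cK^\circ$, and the first $m'$ rows of $\bb C(\T Z)$ are linearly independent. If $m_d\le m'$, then $\bb C(\T Z)$ is nonsingular.
\end{lem}

\pf Each condition is open and $\cD_r$ is irreducible, so one example of each suffices. Since $m_d\le r-1$, there are $m_d$ orthonormal row vectors in $\R^r$ whose entries sum to zero. Choose sets $I_k\subseteq\{1,\ldots,m_d\}$ with $|I_k|=m_k$. Let $\bb U_k$ consist of the rows numbered by $I_k$, and let $\bb u_{jk}$ be its $j$th column. The tensor
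\[
\T X=\sum_{j=1}^r\binom1{\bb u_{j1}}\otimes\cdots\otimes\binom1{\bb u_{jd}}
\]
has $\pi(\T X)=r\T E$. So $\T Z=\rho(\T X)$ has blocks $\bb Z^{kl}=\bb U_k\bb U_l^T$. These have full rank if the sets $I_k$ are nested.

For any choice of the sets, a permutation makes $\bb C(\T Z)$ block diagonal, with one block for each $i\le m_d$. This block is indexed by the modes $k$ with $i\in I_k$, and it has zeros on its diagonal and ones elsewhere. It is nonsingular unless it has size 1. In that case its row belongs to mode $d$, because $I_d$ contains every $i$. Hence the first $m'$ rows are independent. If $m_d\le m'$, we can let $I_1,\ldots,I_{d-1}$ cover $I_d$, and then no block has size 1.\ep

\begin{lem}\label{l-upper}
If $r\ge n_d$, then the tensors in $\cK^\circ$ of complex rank at most $r$ form a constructible set of dimension at most $s_r-(m+1)$.
\end{lem}

\pf The set is $f_r(\cB)$, where $\cB=f_r^{-1}(\cK^\circ)$. Every nonempty fiber of $f_r$ has dimension at least $\dim\cA_r-s_r$, and $\cB$ is a union of fibers. It therefore suffices to show that $\cB$ has codimension at least $m+1$ in $\cA_r$.

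Let $O_j$ be the set of modes $k$ for which $\bb a_{jk}$ has first entry zero. We split $\cB$ into finitely many pieces according to $(O_1,\ldots,O_r)$, and consider a nonempty piece. If some $O_j$ is empty, then the $j$th term has nonzero leading entry. Varying this term shows that $\pi\circ f_r$ is a submersion at such points. Hence the equation $\pi(f_r(a))=0$ has codimension $m+1$ there.

Suppose now that no $O_j$ is empty. The prescribed zero entries account for codimension $\sum_j|O_j|$. Let $J$ be the set of modes $k$ such that $O_j=\{k\}$ for some $j$. Only terms with $O_j=\{k\}$ contribute to the $k$th leading fiber, and each contributes a nonzero multiple of $\bb a_{jk}$. For $k\in J$, the vanishing of this fiber therefore determines the last $m_k$ entries of one such $\bb a_{jk}$ from the other parameters. These entries do not occur in the other leading fibers. So the piece has codimension at least
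\begin{equation}\label{eq-codim}
\sum_{j=1}^r|O_j|+\sum_{k\in J}m_k\,.
\end{equation}
If $J$ contains all modes, this is at least $m+1$.

Otherwise, let $k$ be the last mode outside $J$, and let $l<k$ be any other mode outside $J$. Only terms with $O_j\subseteq\{l,k\}$ contribute to $\bb Z^{lk}$, and all of these have $O_j=\{l,k\}$. Each contributes a matrix of rank at most 1, while $\bb Z^{lk}$ has rank $m_l$. So there are at least $m_l$ such terms. Using $r\ge m_k+1$, we obtain
\[
\sum_{j=1}^r|O_j|\;\ge\;r+\sum_{l\notin J,\;l\ne k}m_l\;\ge\;1+\sum_{l\notin J}m_l\,.
\]
Hence (\ref{eq-codim}) is again at least $m+1$.\ep

\subsection*{The cases with $n_d\le r\le g$}

\begin{lem}\label{l-A}
If $n_d\le r<g$, then a generic element of $\cD_r$ has complex rank $r+1$. If in addition $m_d\le m'$, it has border rank $r+1$.
\end{lem}

\pf A generic element of $\cD_r$ lies in $\cK^\circ$ by Lemma~\ref{l-blocks}. By Lemmas~\ref{l-lower} and~\ref{l-upper} and by (\ref{eq-strict}), the elements of $\cK^\circ$ of rank at most $r$ form a set of smaller dimension than $\cD_r$. This proves the first assertion.

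For $v=(\bb v_1,\ldots,\bb v_d)\in\C^m$, let $L_v^T$ be the tuple of transposes of the matrices in $L_v$. If $\T Z\in\cK$, then the last $m_k$ entries of the $k$th leading fiber of $L_v^T\cdot\T Z$ are
\begin{equation}\label{eq-first}
\sum_{l\ne k}\bb Z^{kl}\bb v_l+O(\|v\|^2)\,.
\end{equation}
Suppose $m_d\le m'$ and let $\T Z$ be generic in $\cD_r$. Then $\bb C(\T Z)$ is nonsingular, so varying $v$ gives $m$ tangent directions that are independent modulo $\cK$. The map $(v,\T Z)\mapsto L_v^T\cdot\T Z$ on $\C^m\times\cD_r$ thus has an image of dimension
\[
m+\dim\cD_r\;\ge\;s_{r+1}-1\;\ge\;s_r\,.
\]
If $\cD_r\subseteq\sigma_r$, this image is dense in the irreducible variety $\sigma_r$. Then a generic $L_v^T\cdot\T Z$ has rank at most $r$, contrary to the first assertion. Hence $\cD_r\not\subseteq\sigma_r$.\ep

\begin{lem}\label{l-B}
If $r=g>n_d$, then a generic element of $\cK$ has complex rank $r$. Moreover, $\rho(f_r(a))$ has real rank $r$ for a set of real $a$ of positive measure.
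\end{lem}

\pf Lemma~\ref{l-lower}, applied to $g-1$, gives $\cD_{g-1}=\cK$. The first assertion now follows from Lemma~\ref{l-A}. The dominant map $\rho\circ f_{g-1}$ has real coefficients, so its values at real points include an open set $\Omega$ of real tensors in $\cK$. These have real rank at most $g$. The real preimage of $\Omega$ under $\rho\circ f_g$ is open, and it is nonempty because one term may be taken to be zero. At almost every point of it the complex rank is $g$, and hence so is the real rank.\ep

If $r=g=n_d$, then $\beta\le r\le N$ by Lemma~\ref{l-beta}. By (\ref{eq-ineq}), either $r>m'$ or the size is $2\times r\times r$. So the next lemma covers all possibilities.

\begin{lem}\label{l-C}
Let $r=g=n_d$, and let $\T Z$ be generic in $\cK$.
\begin{itemize}
\item[$(i)$] If the size is $2\times r\times r$, then $\T Z$ has complex rank $r+1$.
\item[$(ii)$] If $r=N$, then $\T Z$ has complex rank $r-1$, and a real $\T Z$ has real rank $r-1$.
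\item[$(iii)$] If $m'<r<N$, then $\T Z$ has complex rank $r$. Moreover, $\rho(f_r(a))$ has real rank $r$ for a nonempty open set of real $a$.
\end{itemize}
\end{lem}

\pf In $(i)$, use (\ref{eq-pencil}) and (\ref{eq-det}) with $\lambda=0$. Generically $\bb Z_2$ is nonsingular and $\bb Z_1$ has rank $r-1$. The eigenvalue 0 of $\bb Z_1\bb Z_2^{-1}$ has algebraic multiplicity at least 2 and geometric multiplicity 1. So the rank exceeds $r$. It is at most $r+1$ because $\cK=\cD_r$.

For the other parts, let $\cH\subset\C^N$ be the hyperplane of tensors of order $d-1$ with leading entry zero. A tensor belongs to $\cK$ if and only if its slabs lie in $\cH$ and its first slab has zero leading fibers. The last condition defines a subspace $\cK'$ of codimension $m'$ in $\cH$. Let $\cL$ be the span of the slabs of $\T Z$. If $r=N$, then $\cL=\cH$, which has a basis of $N-1$ real rank-1 tensors. This proves $(ii)$.

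Let $m'<r<N$. Every $r$-dimensional subspace of $\cH$ meets $\cK'$ nontrivially, and is therefore the span of the slabs of a tensor in $\cK$. The same holds over $\R$. Hence $\cL$ is a generic $r$-dimensional subspace of $\cH$. Write it as the kernel of a generic linear map $\psi:\cH\to\C^c$, where $c=N-1-r$. Since $r\ge\beta$, we have $c\le m'-1$.

For $k<d$, let $\cM_k\subset\cH$ consist of the tensors whose entries vanish whenever the $k$th index is 1. Then $\cH=\sum_k\cM_k$. The rank-1 tensors in $\cM_k$ form an irreducible spanning cone of dimension $m'>c$. By Lemma~\ref{l-section}, $\cL\cap\cM_k$ is spanned by rank-1 tensors. We claim that
\begin{equation}\label{eq-sum}
\cL=\sum_{k<d}\,(\cL\cap\cM_k)\,.
\end{equation}
For $1<k<d$, with $l$ ranging over the modes other than $1$, $k$ and $d$, we have
\[
\dim(\cM_1\cap\cM_k)=m_1m_k\prod_l(1+m_l)\;\ge\;(m_1+m_k-1)+\sum_lm_l\;=\;m'-1\;\ge\;c\,.
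\]
So $\psi$ maps $\cM_1\cap\cM_k$ onto $\C^c$. Write an element of $\cL$ as $\sum_k\T M_k$ with $\T M_k\in\cM_k$. For $k>1$, choose $\T N_k\in\cM_1\cap\cM_k$ with $\psi(\T N_k)=\psi(\T M_k)$. Then $\T M_k-\T N_k\in\cL\cap\cM_k$ and $\T M_1+\sum_{k>1}\T N_k\in\cL\cap\cM_1$. This proves (\ref{eq-sum}). Hence $\cL$ has a basis of rank-1 tensors, and $\T Z$ has complex rank $r$.

It remains to treat the real rank. There are finitely many ways of distributing $r$ basis elements over the spaces $\cM_k$. For one of them, the map that sends the factor vectors of $r$ rank-1 tensors to their span is dominant onto the Grassmannian of $r$-dimensional subspaces of $\cH$. At a generic real point it is a submersion. We obtain independent real rank-1 tensors $\T R_1,\ldots,\T R_r\in\cH$ with two properties. Each has exactly one factor with first entry zero, and every real subspace of $\cH$ close to their span has a basis of real rank-1 tensors.

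Choose a real $\T Z_0=\sum_j\T R_j\otimes\bb c_j\in\cK$ whose slabs are a basis of this span. All real tensors in $\cK$ close to $\T Z_0$ have real rank $r$. Since the first slab is nonzero, some $\bb c_j$ has nonzero first entry. In the corresponding $\T R_j$, change the one first entry that is zero to 1. This produces a real $a\in\cA_r$ such that $f_r(a)-\T Z_0$ is a rank-1 tensor with nonzero leading entry. Thus $\rho(f_r(a))=\T Z_0$, and a neighborhood of $a$ has the required property.\ep

\subsection*{Reduction to $r\ge n_d$}

Let $2\le r\le g$ be arbitrary, and put $\tilde n_k=\min(n_k,r)$. We mark all quantities for this reduced size with a tilde. Let $\tilde a$ be obtained from $a$ by keeping the first $\tilde n_k$ entries of each $\bb a_{jk}$. For generic $a$ there are matrices $\bb S_k$ of size $n_k\times\tilde n_k$, with the identity as their top block, such that $\bb a_{jk}=\bb S_k\tilde{\bb a}_{jk}$ for all $j$. By (\ref{eq-equi}),
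\[
\rho(f_r(a))=S\cdot\rho(f_r(\tilde a))\,.
\]
The $\bb S_k$ have left inverses, so they preserve real rank, complex rank and border rank. We may therefore work in the reduced size, where $\tilde n_d\le r\le\tilde g\le g$. There are three ranges of $r$.

First let $r<n_{d-1}$. Then $r<\min(g,\beta)$ by Lemma~\ref{l-beta} and (\ref{eq-ineq}), and $\tilde n_{d-1}=\tilde n_d=r$. By (\ref{eq-ineq}), either $\tilde\beta>r$, so that $r<\tilde g$, or the reduced size is $2\times r\times r$. Lemma~\ref{l-A} or Lemma~\ref{l-C}~$(i)$ gives rank $r+1$.

Next let $n_{d-1}\le r\le n_d$. Then $\tilde\beta=\beta$, $\tilde N=N$ and $\tilde n_d=r$. If $r<\beta$, then $r<\tilde g\le g$ and Lemma~\ref{l-A} applies. If $r\ge\beta$, then $r=\tilde g$ and Lemma~\ref{l-C} applies. Its part $(i)$ occurs exactly when $d=3$, $n_1=2$ and $r=n_2$. Its part $(ii)$ occurs exactly when $r=g=N$.

Finally let $r>n_d$. Then the size is unchanged, and $g\le\beta$ by Lemma~\ref{l-beta}. Lemma~\ref{l-A} applies if $r<g$, and Lemma~\ref{l-B} applies if $r=g$.

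For real $a$, the real rank of $\rho(f_r(a))$ lies between its complex rank and $r+1$. This proves parts $(i)$--$(iii)$ of Theorem~\ref{t-1}.

Under the hypotheses of Proposition~\ref{p-border}, (\ref{eq-ineq}) gives $n_d\le m'+1\le\beta$, and hence $r<g\le\beta$. The reduced size is not $2\times r\times r$, so the case analysis gives $r<\tilde g$. Also $\tilde m_d\le\tilde m'$, since either $\tilde n_{d-1}=\tilde n_d$ or $\tilde m'=m'$. The proposition follows from the second assertion of Lemma~\ref{l-A}.

\subsection*{Typical ranks above $g$}

The next lemma, together with Proposition~\ref{p-transfer}~$(ii)$, completes the proof of Theorem~\ref{t-1}~$(iv)$. It refines the idea, used in \cite{BBO}, of passing from one typical rank to the next by adding a rank-1 tensor.

\begin{lem}\label{l-typ}
Let $r>g$ be typical. Then there is a nonempty open set of real tensors $\T X$ of rank $r$ for which $\rho(\T X)$ has rank at most $r$.
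\end{lem}

\pf Let $\cU$ be the Euclidean closure of the set of real tensors of rank at most $r-1$. Since that set is semialgebraic, almost all elements of $\cU$ have rank at most $r-1$. In particular $\cU\ne\cV$. Since $f_{r-1}$ is a submersion on a dense set, $\cU$ is the closure of its interior. The boundary $\Gamma$ of $\cU$ is stable under $\cG$. It separates $\cV$, and so it has codimension 1.

By Lemma~\ref{l-blocks}, some $m'\times m'$ minor of the first $m'$ rows of $\bb C(\rho(\T X))$ is not identically zero. Multiplying it by $\xi^{m'+1}$ gives a nonzero polynomial $\varphi(\T X)$ that is divisible by $\xi$. It involves only entries with at most two indices different from 1. Since $d\ge3$, it does not involve $X_{2\cdots2}$.

Suppose $\varphi$ vanishes on an irreducible component of codimension 1 of the complex Zariski closure of $\Gamma$. The equation of this component divides $\varphi$, so the component is stable under adding multiples of $\bb e_2\otimes\cdots\otimes\bb e_2$. It is also stable under all invertible complex multilinear transformations, because these form a connected group in which $\cG$ is Zariski dense. It is then stable under adding any rank-1 tensor, which is impossible.

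Hence we can choose $\T X_0\in\Gamma$ with $\varphi(\T X_0)\ne0$, near which $\Gamma$ is a smooth hypersurface. One side of it lies in the interior of $\cU$ and the other lies outside $\cU$. The transformations $L_u$ do not change the blocks $\bb Z^{kl}$ of a tensor in $\cK$. So we may assume that $\T X_0=\lambda\T E+\T Z$, where $\lambda\ne0$, $\T Z\in\cK$, and the first $m'$ rows of $\bb C(\T Z)$ are independent.

For small real $v$, let $\bb y_k(v)$ be the contraction of $\T X_0$ with the vectors $\binom1{\bb v_l}$ in all modes $l\ne k$. As in (\ref{eq-first}),
\[
\bb y_k(v)=\binom{\lambda}{\sum_{l\ne k}\bb Z^{kl}\bb v_l}+O(\|v\|^2)\,.
\]
Thus the directions of $(\bb y_1(v),\ldots,\bb y_{d-1}(v))$ fill an open set, and the tensors $\bb y_1(v)\otimes\cdots\otimes\bb y_{d-1}(v)\otimes\bb c$ with $\bb c\in\R^{n_d}$ span $\cV$. One of them is transversal to $\Gamma$ at $\T X_0$. The $k$th matrix of $L_v^T$ takes $\bb y_k(v)$ to the $k$th leading fiber of $L_v^T\cdot\T X_0$. After applying $L_v^T$ and renaming, we have the following situation. The tensor $\T X_0$ has nonzero leading entry, and for some fixed $\bb c$ the tensor
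\[
\T W(\T X)=\bb x_1\otimes\cdots\otimes\bb x_{d-1}\otimes\bb c\,,
\]
formed from the leading fibers of $\T X$, is transversal to $\Gamma$ at $\T X=\T X_0$.

Choose a small $t$ such that the map $\T X\mapsto\T X'=\T X+t\,\T W(\T X)$ has invertible derivative at $\T X_0$ and takes $\T X_0$ into the interior of $\cU$. For almost all $\T X$ near $\T X_0$, the tensor $\T X'$ then has rank at most $r-1$. For these $\T X$, both $\T X=\T X'-t\,\T W(\T X)$ and
\[
\rho(\T X)=\T X'-\bb x_1\otimes\cdots\otimes\bb x_{d-1}\otimes(t\,\bb c+\xi^{1-d}\,\bb x_d)
\]
have rank at most $r$. Those $\T X$ that lie outside $\cU$ have rank exactly $r$. They form a semialgebraic set of positive measure, which contains an open set.\ep

\subsection*{Examples}

We illustrate cases $(iii)$ and $(iv)$ with two sizes, using the notation from the proof of Lemma~\ref{l-C}. For $d=3$, every rank-1 matrix in $\cH$ lies in $\cM_1$ or in $\cM_2$. By Bertini's theorem, a generic linear section of the projective variety of rank-1 matrices is smooth, and it is irreducible if its dimension is positive. If such an irreducible section is defined over $\R$ and has a real point, then its real points are Zariski dense in it.

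\begin{exa}{\rm
Consider $3\times3\times5$ tensors of rank $r=g=5$. By Theorem~\ref{t-1}~$(iii)$, the residual has rank 5 with positive probability. We show that rank 6 also has positive probability.

For generic $\cL$, each $\cL\cap\cM_k$ is a generic 3-dimensional space of $2\times3$ or $3\times2$ matrices. Up to scale it contains exactly three complex rank-1 matrices. For a nonempty open set of real $\cL$, two of those in $\cM_1$ are nonreal and conjugate. Then $\cL$ contains at most four real rank-1 matrices up to scale, and a corresponding $\T Z\in\cK$ has real rank at least 6.

Add a generic real rank-1 matrix to a generic $\cL$ of this kind. This gives a generic 6-dimensional space, whose rank-1 matrices form a spanning curve with a real point. So the space has a basis of real rank-1 matrices $\bb R_1,\ldots,\bb R_6$ outside $\cH$. Write $\T Z=\sum_j\bb R_j\otimes\bb c_j$. Since the first slab is nonzero, some term has nonzero leading entry. Deleting it gives a tensor $\T X=f_5(a)$ with $\rho(\T X)=\T Z$. Nearby parameters also give real rank 6, and Proposition~\ref{p-transfer}~$(ii)$ applies.}\ep
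\end{exa}

\begin{exa}{\rm
Consider the size $4\times4\times12$, where $g=12$. The kernel of quaternion multiplication $\R^4\otimes\R^4\to\R^4$ has dimension 12 and contains no real rank-1 matrix. The same is true for nearby subspaces. So an open set of tensors has rank at least 13, as is known from \cite{SMS}.

For generic real $\T Z\in\cK$, each $\cL\cap\cM_k$ has codimension 3 in a space of $3\times4$ or $4\times3$ matrices. Its rank-1 matrices form a spanning surface. This surface has real points, since fixing the factor in $\R^3$ leaves three linear equations for the factor in $\R^4$. By (\ref{eq-sum}), $\cL$ is spanned by real rank-1 matrices. Hence, by Proposition~\ref{p-transfer}~$(i)$, almost every $4\times4\times12$ tensor has a residual of real rank 12. In particular, 13 is a typical rank, and it almost surely decreases.}\ep
\end{exa}

\section*{Appendix B: Proof of Theorem~\ref{t-2}}
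\refstepcounter{section}

In this appendix, $\cV$ is the space of symmetric tensors and rank means symmetric rank. The space $\cA_r$ consists of the parameters $(\lambda_j,\bb a_j)$ in (\ref{eq-symdec}), and the elements of $\cG$ have the same matrix in all modes. We replace $\cT$, $\cK$ and the tangent spaces by their symmetric parts, and we put $m=n-1$, so that $\dim\cT=m+1$ again. All leading fibers of $\T X$ are equal to one vector $\bb x$, and
\[
\rho(\T X)=\T X-\xi^{1-d}\,\bb x\otimes\cdots\otimes\bb x\,.
\]
The objects $\sigma_r$, $s_r$ and $\cD_r$ are defined accordingly. Terracini's lemma and (\ref{eq-strict}) hold, with $g_s$ in place of $g$.

A best symmetric rank-1 approximation is critical in the sense of Section 2, because the first order conditions in the $d$ modes coincide. In Lemma~\ref{l-small}, the minimizer $\lambda\T E$ is symmetric. In the proof of Proposition~\ref{p-transfer}, take all $\bb u_k$ equal and all $\bb y_k$ equal. Both families then have dimension $m$, and the proof applies without further change. So it suffices to study $\rho(f_r(a))$.

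We first assume $r\ge n$. The proof of Lemma~\ref{l-lower}, with one system of vectors $\bb w,\bb a_0,\ldots,\bb a_r$ used in every mode, gives
\[
\dim\cD_r\ge s_{r+1}-(m+1)\,.
\]
Let $\cK^\circ$ be the set of $\T Z\in\cK$ for which $\bb Z^{12}$ is nonsingular. The tensor in the proof of Lemma~\ref{l-blocks}, with all $\bb U_k$ equal, is symmetric and gives $\bb Z^{12}=\bb I$. So $\cK^\circ$ meets $\cD_r$.

If a term in (\ref{eq-symdec}) has leading entry zero, then all its entries with at least one index equal to 1 vanish. Since $d\ge3$, it contributes nothing to $\bb Z^{12}$. Every decomposition of a tensor in $\cK^\circ$ therefore has a term with nonzero leading entry. Only the first case in the proof of Lemma~\ref{l-upper} occurs, and the tensors of rank at most $r$ in $\cK^\circ$ form a set of dimension at most $s_r-(m+1)$.

It follows that for $n\le r<g_s$ a generic element of $\cD_r$ has complex rank $r+1$. With all $\bb v_l$ equal to $\bb v$, the linear term in (\ref{eq-first}) is $(d-1)\bb Z^{12}\bb v$, which is an invertible function of $\bb v$. So the second part of the proof of Lemma~\ref{l-A} gives border rank $r+1$. For $r=g_s>n$ we obtain $\cD_{r-1}=\cK$, and the proof of Lemma~\ref{l-B} gives both assertions in part $(ii)$.

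Counting parameters shows that $g_s\ge\binom{n+d-1}{d}/n$. Also,
\[
\binom{n+d-1}{d}\;\ge\;\binom{n+2}{3}\;=\;n^2+\frac{n(n-1)(n-2)}6\,,
\]
with strict inequality for $d>3$. Hence $g_s>n$ unless $(d,n)=(3,2)$. This proves part $(ii)$. For $(d,n)=(3,2)$ we have $g_s=2$, and a generic $\T Z\in\cD_2$ has
\[
\bb Z_1=\begin{bmatrix}0&0\\0&c\end{bmatrix},\qquad\bb Z_2=\begin{bmatrix}0&c\\c&e\end{bmatrix},\qquad c\ne0\,.
\]
The matrix $\bb Z_1\bb Z_2^{-1}$ is nonzero and nilpotent, so $\T Z$ has complex rank 3. This is the case treated in \cite{SC}.

If $2\le r<n$, the reduction in Appendix A, with the same matrix in all modes, replaces $n$ by $r$. In the reduced size, $r$ is below the generic rank unless $(d,r)=(3,2)$. Both possibilities have just been handled, which proves part $(i)$.

Finally let $r>g_s$. The assertion on complex rank holds because $\cD_r=\cK=\cD_{g_s}$. For the real rank we follow the proof of Lemma~\ref{l-typ}, with $\varphi(\T X)=\xi^{m+1}\det\bb Z^{12}$, where $\T Z=\rho(\T X)$. This polynomial is nonzero and does not involve $X_{2\cdots2}$. So we again find a smooth point $\T X_0=\lambda\T E+\T Z$ of $\Gamma$ with $\lambda\ne0$ and $\bb Z^{12}$ nonsingular. Contracting $\T X_0$ with $\binom1{\bb v}$ in $d-1$ modes gives
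\[
\bb y(\bb v)=\binom{\lambda}{(d-1)\bb Z^{12}\bb v}+O(\|\bb v\|^2)\,.
\]
The directions of these vectors fill an open set, so their $d$th tensor powers span $\cV$. As before, we may assume that $\T W(\T X)=\bb x\otimes\cdots\otimes\bb x$ is transversal to $\Gamma$ at $\T X_0$. For a suitable small $t$ and almost all $\T X$ near $\T X_0$, the tensor $\T X'=\T X+t\,\T W(\T X)$ has rank at most $r-1$. If such an $\T X$ lies outside $\cU$, it has rank $r$, and
\[
\rho(\T X)=\T X'-(t+\xi^{1-d})\,\T W(\T X)
\]
has rank at most $r$. Proposition~\ref{p-transfer}~$(ii)$ now gives part $(iii)$.\ep

\begin{thebibliography}{99}

\bibitem{AH} {\sc J. Alexander and A. Hirschowitz} (1995) Polynomial interpolation in several variables. {\em Journal of Algebraic Geometry}, {\bf 4}, 201--222.

\bibitem{BBO} {\sc A. Bernardi, G. Blekherman and G. Ottaviani} (2015) On real typical ranks. arXiv:1512.01853.

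\bibitem{BCR} {\sc J. Bochnak, M. Coste and M.-F. Roy} (1998) {\em Real Algebraic Geometry}, Springer, Berlin.

\bibitem{CGG} {\sc M.V. Catalisano, A.V. Geramita and A. Gimigliano} (2002) Ranks of tensors, secant varieties of Segre varieties and fat points. {\em Linear Algebra and its Applications}, {\bf 355}, 263--285.

\bibitem{CFG} {\sc M.T. Chu, R.E. Funderlic and G.H. Golub} (1995) A rank-one reduction formula and its applications to matrix factorizations. {\em SIAM Review}, {\bf 37}, 512--530.

\bibitem{DSL} {\sc V. De Silva and L.-H. Lim} (2008) Tensor rank and the ill-posedness of the best low-rank approximation problem. {\em SIAM Journal on Matrix Analysis and Applications}, {\bf 30}, 1084--1127.

\bibitem{DHOST} {\sc J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels and R.R. Thomas} (2016) The Euclidean distance degree of an algebraic variety. {\em Foundations of Computational Mathematics}, {\bf 16}, 99--149.

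\bibitem{Harris} {\sc J. Harris} (1992) {\em Algebraic Geometry: A First Course}, Springer, New York.

\bibitem{HT} {\sc E. Horobe\c{t} and E. Teixeira Turatti} (2023) When does subtracting a rank-one approximation decrease tensor rank? arXiv:2303.14985.

\bibitem{JJ} {\sc J. Ja' Ja'} (1979) Optimal evaluation of pairs of bilinear forms. {\em SIAM Journal on Computing}, {\bf 8}, 443--462.

\bibitem{KR} {\sc E. Kofidis and P.A. Regalia} (2002) On the best rank-1 approximation of higher-order supersymmetric tensors. {\em SIAM Journal on Matrix Analysis and Applications}, {\bf 23}, 863--884.

\bibitem{KJ} {\sc X. Kong and Y.-L. Jiang} (2012) Subtracting a best rank-1 approximation from $p\times p\times2$ ($p\ge2$) tensors. {\em Numerical Linear Algebra with Applications}, {\bf 19}, 503--523.

\bibitem{Land} {\sc J.M. Landsberg} (2012) {\em Tensors: Geometry and Applications}, American Mathematical Society, Providence.

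\bibitem{Lick} {\sc T. Lickteig} (1985) Typical tensorial rank. {\em Linear Algebra and its Applications}, {\bf 69}, 95--120.

\bibitem{OST} {\sc A. Oneto, P. Santarsiero and E. Teixeira Turatti} (2026) On Waring rank jumps via critical rank-one approximations. arXiv:2605.04695.

\bibitem{RHST} {\sc \'A. Ribot, E. Horobe\c{t}, A. Seigal and E. Teixeira Turatti} (2024) Decomposing tensors via rank-one approximations. arXiv:2411.15935.

\bibitem{SC} {\sc A. Stegeman and P. Comon} (2010) Subtracting a best rank-1 approximation may increase tensor rank. {\em Linear Algebra and its Applications}, {\bf 433}, 1276--1300. Section numbers refer to arXiv:0906.0483.

\bibitem{SZ} {\sc B. Sturmfels and P. Zwiernik} (2013) Binary cumulant varieties. {\em Annals of Combinatorics}, {\bf 17}, 229--250.

\bibitem{SMS} {\sc T. Sumi, M. Miyazaki and T. Sakata} (2015) Typical ranks for 3-tensors, nonsingular bilinear maps and determinantal ideals. arXiv:1512.08452.

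\bibitem{VNVM} {\sc N. Vannieuwenhoven, J. Nicaise, R. Vandebril and K. Meerbergen} (2014) On generic nonexistence of the Schmidt--Eckart--Young decomposition for complex tensors. {\em SIAM Journal on Matrix Analysis and Applications}, {\bf 35}, 886--903.

\end{thebibliography}

\end{document}
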